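\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Learning to Persuade Privately Informed Receivers\\ by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender repeatedly tries to persuade a binary-action receiver who also sees a signal from an unknown source. Vurankaya and Topcu showed that regret $\widetilde O(T^{3/4})$ is achievable, with polynomial dependence on the numbers of states and private signals. Their proof isolates and reconstructs the receiver's indifference hyperplanes one at a time. We give a short proof with a simpler algorithm: try random signaling schemes, fit a model by least squares, and commit. The main idea is to replace the sender's discontinuous value by a difference quotient of the receiver's Bayes risk. The sender can nearly earn this quotient by occasionally revealing the state. The proof needs no margin assumption on the private source, removes the dependence on the prior, and lowers the dependence on the number of states.
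\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{kg}, a sender who sees the state of the world decides what a receiver learns about it before acting. If the receiver has a second source of information, the best disclosure policy depends on that source. A sender who does not know the source must learn about it from the receiver's actions.

\citet{vt} introduced this learning problem for a receiver with two actions. For $n$ states and $m$ private signals, their main theorem gives an explore-then-commit algorithm with regret
\begin{equation}\label{eq:old}
\widetilde O\left(\left(\frac{d_{\max}^2\,m^3n^7}{d_{\min}^2\min_\theta\mu_0(\theta)}\right)^{1/4}T^{3/4}\right).
\end{equation}
Here $\mu_0$ is the prior, and $d_{\min},d_{\max}$ are the smallest and largest gaps between the receiver's two utilities in a state. Each private signal defines a hyperplane of beliefs at which the receiver is indifferent. They assume that every cell cut out by these hyperplanes contains a point with a known margin $\gamma_{\min}$, and \eqref{eq:old} hides logarithms of $1/\gamma_{\min}$.

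\paragraph{Contributions.}
We give a simpler proof that \eqref{eq:old} is achievable, in the same model and with the same feedback. We obtain it by changing the algorithm. The original argument separates the hyperplanes along a line by a volume computation, finds the crossings by noisy bisection, and learns each normal by a further search. It then treats rare and unbalanced signals separately and solves a program with margin constraints. We use none of these steps, because we never identify an individual private signal. Our proof consists of four short lemmas, and the only outside result it needs beyond elementary inequalities is Hoeffding's lemma.

The conclusion is also stronger. The margin assumption disappears, and $n^7/\min_\theta\mu_0(\theta)$ becomes $n^3$. As in the original, the guarantee concerns regret and not running time.

\paragraph{Related Work.}
The closest work is \citet{vt}, and we know of no other proof of their theorem. We keep their idea of exploring along a random segment between the two faces of the simplex on which the receiver's choice is certain. They search one segment adaptively, whereas we draw a new one for every sample. Other work learns an unknown prior or receiver utility when the sender is the only source of signals \citep{bbcmg,ll}.

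Mixing in a little extra information is a known way to make a scheme robust \citep{cl,ll}. We let the probability of revelation depend on the state, so that the receiver's objective gains a small multiple of the sender's. This adapts a device from contract design, where the agent is given a small share of the principal's reward \citep{drt,zhu}. Finite differences under such a perturbed objective also appear in structured prediction \citep{mhk}.

Our stability lemma follows the pattern of comparisons between Wasserstein and sliced Wasserstein distances for measures with few atoms \citep{cco,dwyz}: a random projection keeps all pairs of atoms apart. Our projection is a ratio of linear forms and collapses two faces of the simplex, so we prove the estimate we need directly. Rejection sampling and the exponential-moment analysis of least squares over a finite class are standard.

\section{Preliminaries}

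\paragraph{Notation.}
For a vector or matrix, $\norm{\cdot}$ is the sum of the absolute values of its entries. We write $vw$ for the coordinatewise product of two vectors and $v\cdot w$ for their inner product. Logarithms are natural, and $O(\cdot)$ hides only absolute constants.

\subsection{Persuasion with a Privately Informed Receiver}

There are $n$ states $\theta\in\Theta$, a prior $\mu_0\in\Delta(\Theta)$ with full support, and two actions $a_0,a_1$. The sender's and receiver's utilities $u(a,\theta)$ and $u^R(a,\theta)$ lie in $[0,1]$. The sender commits to a scheme $\phi:\Theta\to\Delta(S)$ with $S$ finite, and we write $\phi_s=(\phi(s|\theta))_\theta$. The receiver has a private scheme $\phi^R:\Theta\to\Delta(S^R)$ with $|S^R|=m$. Given $\theta$, the signals $s\sim\phi(\cdot|\theta)$ and $r\sim\phi^R(\cdot|\theta)$ are independent. The receiver sees both and maximizes its posterior expected utility, with ties resolved in the sender's favor.

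Let $V(\phi)$ be the sender's expected utility and $V^*=\sup_\phi V(\phi)$. As usual, the supremum may be restricted to the compact set $\Phi$ of schemes with $n$ signals. Indeed, rescaling the nonzero vectors $\phi_s$ by weights $b_s\ge0$ with $\sum_s b_s\phi_s=\one$ preserves the posteriors. The value is linear in $b$, and a vertex of this polytope has at most $n$ nonzero weights.

Put $d_\theta=|u^R(a_0,\theta)-u^R(a_1,\theta)|$, with extreme values $d_{\min}$ and $d_{\max}$. We retain one of the three assumptions of \citet{vt}.

\begin{assumption}\label{as}
$d_{\min}>0$.
\end{assumption}

Let $\kappa=d_{\max}/d_{\min}$ and $\ell_\theta=d_\theta/d_{\max}\in[1/\kappa,1]$. Let $\Theta_i$ be the set of states in which the receiver prefers $a_i$, and let $v^i$ be the restriction of $v\in\R^\Theta$ to $\Theta_i$. We take both sets to be nonempty, since otherwise all schemes have the same value.

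\subsection{Learning Problem}

The sender knows $\mu_0,u,u^R,m$ and the horizon $T$, but not $\phi^R$. In round $t$ it commits to a scheme $\phi_t$, and the game above is played with a fresh state. It observes the state, its own signal and the action, but never the private signal. Its regret is
\[
R_T=\E\sum_{t=1}^T\bigl(V^*-V(\phi_t)\bigr).
\]

\section{The Geometry of the Receiver's Mistakes}

Call the action $a_{1-i}$ a \emph{mistake} in the states of $\Theta_i$. In units of $d_{\max}$, a mistake in state $\theta$ costs the receiver $\ell_\theta$. Define
\[
q^*_r(\theta)=\mu_0(\theta)\,\ell_\theta\,\phi^R(r|\theta).
\]
After the signals $(s,r)$, the expected costs of $a_0$ and $a_1$ are proportional to $\norm{(\phi_sq^*_r)^1}$ and $\norm{(\phi_sq^*_r)^0}$, and the receiver takes the cheaper action. The unknown $q^*$ belongs to the set of \emph{models}
\[
\mathcal Q=\Bigl\{q=(q_r)_{r\in S^R}:\ q_r\in\R_{\ge0}^\Theta,\ \textstyle\sum_r\norm{q_r}\le1\Bigr\}.
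\]

A \emph{probe} is a pair $z=(\xi,\tau)\in[\frac12,1]^\Theta\times(0,1)$. It stands for the two-signal scheme that sends $s_1$ in state $\theta$ with probability
\begin{equation}\label{eq:probe}
x_\theta=\tau\xi_\theta\quad(\theta\in\Theta_0),\qquad
x_\theta=(1-\tau)\xi_\theta\quad(\theta\in\Theta_1).
\end{equation}
Define the \emph{crossing point} of $v\in\R^\Theta_{\ge0}$ by
\[
c_\xi(v)=\norm{(\xi v)^1}/\norm{\xi v},\qquad c_\xi(0)=0.
\]
Comparing the two costs shows that after $(s_1,r)$ the receiver takes $a_0$ if $\tau>c_\xi(q_r^*)$, and $a_1$ if $\tau<c_\xi(q_r^*)$. Accordingly, the \emph{response function} of a model is
\[
F_q(\xi,\tau)=\sum_r\norm{q_r}\,\one[c_\xi(q_r)<\tau]\in[0,1].
\]
The norm $\norm{\cdot}_{L^2}$ refers to the uniform probability distribution on probes.

\section{Learning to Persuade by Least Squares}

There are three obstacles. \textbf{First}, the signal $s_1$ gives a biased sample of states, which we correct by rejection sampling. \textbf{Second}, $V$ is discontinuous in the model, so we optimize a continuous surrogate $W$. \textbf{Third}, random probes measure accuracy only on average, while the sender needs accuracy for every scheme. Lemma~\ref{lem:stable} shows that for $W$ the former implies the latter.

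\begin{algorithm}[ht]
\caption{\textsc{Probe-Fit-Commit} (stopped after $T$ rounds)}\label{alg}
\begin{algorithmic}[1]
\State $L\gets\log(em)$,\quad $\eta\gets\min\bigl\{1,(\kappa^2m^3n^3L^2\log^2T\,/\,T)^{1/4}\bigr\}$,\quad $N\gets\lceil\eta T/\log T\rceil$
\State $(z_j,Y_j)\gets\textsc{Sample-Probe}$ for $j=1,\dots,N$
\State $\hat q\gets\textsc{Fit-Model}\bigl((z_j,Y_j)_{j\le N}\bigr)$
\State Use the scheme $\textsc{Tilt-Signaling}(\hat q,\eta)$ in all remaining rounds
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm}
Under Assumption~\ref{as}, for every private scheme $\phi^R$ and every $T\ge3$, Algorithm~\ref{alg} has regret
\[
R_T=O\left(\left(\frac{d_{\max}^2\,m^3n^3}{d_{\min}^2}\right)^{1/4}T^{3/4}\sqrt{\log(em)\log T}\right).
\]
In particular, it achieves \eqref{eq:old}.
\end{theorem}

We now define the three subroutines and state their guarantees. The appendices contain the full proofs.

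\subsection{\textsc{Sample-Probe}}

Draw a uniform probe $z$, and play the scheme \eqref{eq:probe} until a round is accepted. A round with signal $s_1$ and state $\theta$ is accepted with probability $\tau(1-\tau)/(2x_\theta)\le1$, and all other rounds are rejected. Return $z$ and $Y=\ell_\theta\one[a=a_0]$, where $\theta$ and $a$ are the state and action of the accepted round.

\begin{lemma}\label{lem:probe}
The output satisfies $\E[Y\mid z]=F_{q^*}(z)$ almost surely. The number $J$ of rounds used satisfies $\E\min\{J,T\}\le2+4\log T$.
\end{lemma}

\subsection{\textsc{Fit-Model}}

Let $\mathcal Q_N$ be the set of models whose entries are multiples of $1/N$. Return a $\hat q\in\mathcal Q_N$ that minimizes $\sum_{j\le N}(Y_j-F_q(z_j))^2$.

\begin{lemma}\label{lem:fit}
Given $N$ independent outputs of \textsc{Sample-Probe},
\[
\E\norm{F_{\hat q}-F_{q^*}}_{L^2}^2\le\frac{4nm\,(3+\log(N+1))}{N}.
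\]
\end{lemma}

\subsection{\textsc{Tilt-Signaling}}

Let $V_0$ be the sender's expected utility when the receiver makes no mistakes. For $\theta\in\Theta_i$, let $g_\theta=u(a_{1-i},\theta)-u(a_i,\theta)\in[-1,1]$ be the sender's gain from a mistake. For $\eta\in(0,1]$, put
\[
\lambda_\theta=1-\frac{\eta g_\theta}{\kappa\ell_\theta}\in[1-\eta,1+\eta],
\qquad\text{so that}\qquad \lambda\ell=\ell-\frac\eta\kappa\,g.
\]
The \emph{tilt} $\phi^+$ of a scheme $\phi$ follows $\phi$ with probability $\lambda_\theta/(1+\eta)$ in state $\theta$. Otherwise it reveals $\theta$ through a new signal. For $v\in\R_{\ge0}^\Theta$ and $q\in\mathcal Q$, define the Bayes risk, its difference quotient, and the surrogate value by
\[
B_\phi(v)=\sum_s\min_{i\in\{0,1\}}\norm{(\phi_sv)^i},\qquad
G_\phi(v)=\frac\kappa\eta\bigl(B_\phi(v)-B_\phi(\lambda v)\bigr),\qquad
W(\phi,q)=V_0+\sum_rG_\phi(q_r).
\]
The subroutine finds a maximizer $\hat\phi\in\Phi$ of the continuous function $W(\cdot,\hat q)$ and returns $\hat\phi^+$.

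\begin{lemma}\label{lem:tilt}
Every scheme $\phi$ satisfies $V(\phi)\le W(\phi,q^*)\le V(\phi^+)+2\eta$.
\end{lemma}

\begin{lemma}\label{lem:stable}
For all models $q,q'\in\mathcal Q$,
\[
\sup_\phi|W(\phi,q)-W(\phi,q')|\le O\left(\frac{\kappa nmL}{\sqrt\eta}\right)\norm{F_q-F_{q'}}_{L^2}.
\]
\end{lemma}

\paragraph{Proof sketch.}
Tilting changes the receiver's costs from $\ell$ to $\ell-(\eta/\kappa)g$. Lemma~\ref{lem:tilt} compares the best responses to these two cost vectors. For Lemma~\ref{lem:stable}, we sort the signals of both models by crossing point and sum by parts. The partial sums are the values of $F_q-F_{q'}$, and for a typical $\xi$ the gaps between crossing points control the squared increments of $G_\phi$.

\paragraph{Remark.}
Exhaustive search in \textsc{Fit-Model} examines $T^{O(nm)}$ models. This is slower than the algorithm of \citet{vt}, whose final step takes time $2^{O(nm)}$. Neither regret theorem asserts efficiency.

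\paragraph{Putting it together.}
Exploration costs $O(N\log T)$. By Lemmas~\ref{lem:fit}--\ref{lem:stable}, each later round costs $\widetilde O\bigl(\eta+\sqrt{\kappa^2m^3n^3/(\eta N)}\bigr)$. The parameters in Algorithm~\ref{alg} make both contributions $O(\eta T)$.

\section{Conclusion}

The $\widetilde O(T^{3/4})$ guarantee does not require recovering the receiver's hyperplanes. It is enough to predict the response to a random probe in mean square and then tilt the chosen scheme. We do not settle the questions of \citet{vt} on whether the exponent $3/4$ is optimal and on receivers with more than two actions.

\begin{thebibliography}{99}
\bibitem[Bacchiocchi et~al.(2024)]{bbcmg}
F.~Bacchiocchi, M.~Bollini, M.~Castiglioni, A.~Marchesi, and N.~Gatti.
Online Bayesian persuasion without a clue. arXiv:2411.06141, 2024.

\bibitem[Carri\`ere et~al.(2017)]{cco}
M.~Carri\`ere, M.~Cuturi, and S.~Oudot.
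Sliced Wasserstein kernel for persistence diagrams. In \emph{ICML}, 2017.

\bibitem[Chen and Lin(2023)]{cl}
Y.~Chen and T.~Lin.
Persuading a behavioral agent: Approximately best responding and learning. arXiv:2302.03719, 2023.

\bibitem[Doss et~al.(2020)]{dwyz}
N.~Doss, Y.~Wu, P.~Yang, and H.~H. Zhou.
Optimal estimation of high-dimensional Gaussian location mixtures. arXiv:2002.05818, 2020.

\bibitem[D\"utting et~al.(2020)]{drt}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen.
The complexity of contracts. arXiv:2002.12034, 2020.

\bibitem[Hoeffding(1963)]{hoef}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion. \emph{American Economic Review}, 101:2590--2615, 2011.

\bibitem[Li and Lin(2024)]{ll}
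C.~Li and T.~Lin.
Information design with unknown prior. arXiv:2410.05533, 2024.

\bibitem[McAllester et~al.(2010)]{mhk}
D.~McAllester, T.~Hazan, and J.~Keshet.
Direct loss minimization for structured prediction. In \emph{NIPS}, 2010.

\bibitem[Vurankaya and Topcu(2026)]{vt}
I.~A. Vurankaya and U.~Topcu.
Learning to persuade privately informed receivers. arXiv:2607.28342, 2026.

\bibitem[Zhu et~al.(2022)]{zhu}
B.~Zhu, S.~Bates, Z.~Yang, Y.~Wang, J.~Jiao, and M.~I. Jordan.
The sample complexity of online contract design. arXiv:2211.05732, 2022.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm}}

\begin{proof}
It suffices to show that $R_T=O(\eta T)$. This is trivial if $\eta=1$, so assume $\eta<1$. For the analysis, let exploration run to completion even if it passes round $T$. Then $\hat q$ is always computed from $N$ independent samples.

Each round has regret in $[0,1]$. By Lemma~\ref{lem:probe}, the exploration rounds up to time $T$ contribute at most $N(2+4\log T)$ in expectation. This is $O(\eta T)$, since $\eta T\ge T^{3/4}$.

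Let $\Gamma=\sup_\phi|W(\phi,\hat q)-W(\phi,q^*)|$. Lemma~\ref{lem:tilt} and the choice of $\hat\phi$ give
\[
V^*\le\max_{\phi\in\Phi}W(\phi,q^*)\le W(\hat\phi,q^*)+2\Gamma\le V(\hat\phi^+)+2\eta+2\Gamma.
\]
By Lemmas~\ref{lem:fit} and~\ref{lem:stable}, and because $\eta T/\log T\le N\le T$,
\[
\E\Gamma^2=O\left(\frac{\kappa^2n^2m^2L^2}{\eta}\cdot\frac{nm\log^2T}{\eta T}\right)=O(\eta^2).
\]
The remaining rounds therefore contribute at most $T(2\eta+2\E\Gamma)=O(\eta T)$.
\end{proof}

\section{Proof of Lemma \ref{lem:probe}}

\begin{proof}
Given $z$, a round is accepted with probability $\tau(1-\tau)/2$, whatever its state and private signal. So in the accepted round $(\theta,r)$ has law $\mu_0(\theta)\phi^R(r|\theta)$, and the sender's signal is $s_1$. Almost surely $\tau$ is not a crossing point, and then
\[
\E[Y\mid z]=\sum_{\theta,r}\mu_0(\theta)\phi^R(r|\theta)\,\ell_\theta\,\one[c_\xi(q_r^*)<\tau]=F_{q^*}(z).
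\]
Also $\E[J\mid z]=2/\tau+2/(1-\tau)$. Hence
\[
\E\min\{J,T\}\le2\int_0^1\min\{2/\tau,T\}\,d\tau\le2+4\log T.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:fit}}

\begin{proof}
Write $f_q=F_q-F_{q^*}$, so $|f_q|\le1$.

\textbf{Step 1: Rounding.}
For $v,v'\in\R^\Theta_{\ge0}$,
\[
\norm{\xi v}\bigl(c_\xi(v)-c_\xi(v')\bigr)=\sum_\theta\xi_\theta(v_\theta-v'_\theta)\bigl(\one[\theta\in\Theta_1]-c_\xi(v')\bigr),
\]
so $\norm v\,|c_\xi(v)-c_\xi(v')|\le2\norm{v-v'}$. Replacing $v$ by $v'$ thus changes the step function $\tau\mapsto\norm v\one[c_\xi(v)<\tau]$ by at most $3\norm{v-v'}$ in $L^1(0,1)$. Round the entries of $q^*$ down to obtain $\bar q\in\mathcal Q_N$. Then $\norm{f_{\bar q}}_{L^2}^2\le\E|f_{\bar q}(z)|\le3nm/N$.

\textbf{Step 2: Least squares.}
Let $\varepsilon_j=Y_j-F_{q^*}(z_j)$. The model $\hat q$ maximizes
\[
Z_q=\sum_j\bigl(\varepsilon_j^2-(Y_j-F_q(z_j))^2\bigr)=\sum_j\bigl(2\varepsilon_jf_q(z_j)-f_q(z_j)^2\bigr)
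\]
over $\mathcal Q_N$. Hoeffding's lemma \citep{hoef} states that $\E e^{b(Y-\E Y)}\le e^{b^2/8}$ for a random variable $Y\in[0,1]$ and real $b$. Apply it conditionally on $z_j$, using Lemma~\ref{lem:probe}, and note that $e^{-y/2}\le1-y/4$ on $[0,1]$. For each fixed $q$ this gives
\[
\E e^{Z_q}\le\bigl(\E e^{-f_q(z)^2/2}\bigr)^N\le e^{-N\norm{f_q}_{L^2}^2/4}.
\]
By Jensen's inequality,
\[
\E\bigl[Z_{\hat q}+\tfrac N4\norm{f_{\hat q}}_{L^2}^2\bigr]
\le\log\sum_{q\in\mathcal Q_N}\E e^{Z_q+N\norm{f_q}_{L^2}^2/4}
\le\log|\mathcal Q_N|\le nm\log(N+1).
\]
The lemma follows, since $\E Z_{\hat q}\ge\E Z_{\bar q}=-N\norm{f_{\bar q}}_{L^2}^2\ge-3nm$.
\end{proof}

\section{Proof of Lemma \ref{lem:tilt}}

\begin{proof}
For a decision rule $y:S\times S^R\to\{a_0,a_1\}$, let $h_y(\theta)$ be the probability under $\phi$ that the state is $\theta$ and $y$ makes a mistake. This rule costs the receiver $\ell\cdot h_y$ and gives the sender $V_0+g\cdot h_y$. Minimizing separately for each pair $(s,r)$ shows that
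\[
\sum_rB_\phi(q^*_r)=\min_y\ \ell\cdot h_y,\qquad
\sum_rB_\phi(\lambda q^*_r)=\min_y\ (\lambda\ell)\cdot h_y.
\]
The rule $y_0$ that the receiver uses under $\phi$ attains the first minimum. Under $\phi^+$ the receiver makes no mistake when the state is revealed, so using $y$ on the old signals gives the mistake probabilities $\lambda h_y/(1+\eta)$. The rule $y_1$ that it uses there therefore attains the second minimum.

Bounding the second minimum by its value at $y_0$, or the first by its value at $y_1$, and using $\ell-\lambda\ell=(\eta/\kappa)g$, we obtain
\[
V(\phi)=V_0+g\cdot h_{y_0}\le W(\phi,q^*)\le V_0+g\cdot h_{y_1}.
\]
Finally, $V(\phi^+)=V_0+g\cdot(\lambda h_{y_1})/(1+\eta)$ is within $2\eta$ of the right side, because $|g_\theta|\le1$, $\norm{h_{y_1}}\le1$ and $0\le1-\lambda_\theta/(1+\eta)\le2\eta$.
\end{proof}

\section{Proof of Lemma \ref{lem:stable}}

\begin{proof}
Fix $\phi$ and write $B=B_\phi$ and $G=G_\phi$. The function $B$ is monotone and positively homogeneous, so $|B(v)-B(\lambda v)|\le\eta B(v)$. Since $\sum_s\phi_s=\one$, it is also $1$-Lipschitz and satisfies $B(v)\le\min_i\norm{v^i}$. Hence $G$ is positively homogeneous, and
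\begin{equation}\label{eq:G}
|G(v)|\le\kappa\min_i\norm{v^i},\qquad |G(v)-G(v')|\le\frac{3\kappa}\eta\norm{v-v'}.
\end{equation}

\textbf{Step 1: Comparing two points.}
For $\pi,\rho\in\Delta(\Theta)$, put $\alpha=\norm{\pi^0}$ and $\beta=\norm{\rho^0}$, and consider the $\Theta_0\times\Theta_1$ matrix
\[
M=\pi^0(\rho^1)^\top-\rho^0(\pi^1)^\top.
\]
Its entries sum to $\alpha-\beta$, and its row and column sums are
\[
M\one=(1-\alpha)(\pi^0-\rho^0)+(\alpha-\beta)\pi^0,\qquad
M^\top\one=\alpha(\rho^1-\pi^1)+(\alpha-\beta)\pi^1.
\]
It follows that
\[
\min\{\alpha,1-\alpha\}\norm{\pi-\rho}\le\norm{M\one}+\norm{M^\top\one}+|\alpha-\beta|\le3\norm M.
\]
By symmetry the same holds with $\beta$ in place of $\alpha$. Using both parts of \eqref{eq:G},
\begin{equation}\label{eq:M}
\bigl(G(\pi)-G(\rho)\bigr)^2\le\bigl(|G(\pi)|+|G(\rho)|\bigr)\frac{3\kappa}\eta\norm{\pi-\rho}\le\frac{18\kappa^2}\eta\norm M.
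\end{equation}

\textbf{Step 2: Their crossing points.}
Let $X=(\xi^0)^\top M\xi^1$. Then $c_\xi(\rho)-c_\xi(\pi)=X/(\norm{\xi\pi}\norm{\xi\rho})$, and the denominator is at most $1$. Choose an entry $M_{\theta\theta'}$ of largest absolute value. Put $K_{\pi\rho}(\xi)=|M_{\theta\theta'}|/|X|$, or $K_{\pi\rho}=0$ if $M=0$. Whenever $K_{\pi\rho}$ is finite, \eqref{eq:M} gives
\begin{equation}\label{eq:pair}
\bigl(G(\pi)-G(\rho)\bigr)^2\le\frac{18\kappa^2n^2}\eta\,K_{\pi\rho}\,|c_\xi(\pi)-c_\xi(\rho)|.
\end{equation}
For $0<p<1$, $\zeta$ uniform on $[\frac12,1]$, and real $b\ne0$ and $b'$, we have
\[
\E|b\zeta+b'|^{-p}\le2|b|^{-p}\int_{-1/4}^{1/4}|y|^{-p}\,dy\le\frac{4|b|^{-p}}{1-p}.
\]
Now $X$ is affine in $\xi_\theta$ with slope $(M\xi^1)_\theta$, and this slope is affine in $\xi_{\theta'}$ with slope $M_{\theta\theta'}$. Integrating over $\xi_\theta$ and then over $\xi_{\theta'}$ yields
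\begin{equation}\label{eq:moment}
\E K_{\pi\rho}^p\le16/(1-p)^2.
\end{equation}

\textbf{Step 3: Summation by parts.}
Give each nonzero $q_r$ the point $q_r/\norm{q_r}$ with weight $\norm{q_r}$, and each nonzero $q'_r$ the point $q'_r/\norm{q'_r}$ with weight $-\norm{q'_r}$. Add one point of $\Delta(\Theta)$ supported on $\Theta_1$, weighted so that the total weight is zero. The added point has $G=0$ and $c_\xi=1$. We obtain $k\le2m+1$ points $\pi_j$ with weights $w_j$ such that
\[
W(\phi,q)-W(\phi,q')=\sum_jw_jG(\pi_j),\qquad
(F_q-F_{q'})(\xi,\tau)=\sum_jw_j\one[c_\xi(\pi_j)<\tau].
\]
Let
\[
I(\xi)=\int_0^1(F_q-F_{q'})(\xi,\tau)^2\,d\tau,\qquad K(\xi)=\sum_{j<j'}K_{\pi_j\pi_{j'}}(\xi),
\]
and take $p=L/(L+1)$, where $L=\log(em)\ge1$. There are at most $3m^2$ pairs, so \eqref{eq:moment} and the subadditivity of $y\mapsto y^p$ give $\E K^p\le48m^2(L+1)^2$. By Markov's inequality, each of the bounds
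\[
I(\xi)\le3\norm{F_q-F_{q'}}_{L^2}^2,\qquad
K(\xi)\le\bigl(144\,m^2(L+1)^2\bigr)^{1+1/L}=O(m^2L^2)
\]
fails with probability at most $1/3$. The last equality uses $m^{1/L}\le e$ and $(L+1)^{1/L}\le e$.

Fix a $\xi$ that satisfies both bounds. Order the points so that $c_j=c_\xi(\pi_j)$ is nondecreasing, and let $D_j=w_1+\dots+w_j$. Then $D_k=0$, and $F_q-F_{q'}=D_j$ for $\tau\in(c_j,c_{j+1})$. Thus $I(\xi)=\sum_{j<k}D_j^2(c_{j+1}-c_j)$. Summation by parts, \eqref{eq:pair} and the Cauchy--Schwarz inequality give
\begin{align*}
\Bigl(\sum_jw_jG(\pi_j)\Bigr)^2
&=\Bigl(\sum_{j<k}D_j\bigl(G(\pi_j)-G(\pi_{j+1})\bigr)\Bigr)^2\\
&\le\frac{18\kappa^2n^2}\eta\,I(\xi)\,K(\xi)
\le O\left(\frac{\kappa^2n^2m^2L^2}\eta\right)\norm{F_q-F_{q'}}_{L^2}^2.\qedhere
\end{align*}
\end{proof}

\end{document}
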